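# A short proof that matching is as easy as its decision problem in NC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anari and Vazirani proved that a minimum-weight perfect matching in a general graph with polynomially bounded weights can be found in NC, given an oracle for the weighted decision problem. We give a short, self-contained proof. It uses no matching polytope, no linear programming duality and no theorem of matching theory. The algorithm is a single recursion on factor-critical graphs. It makes O(log² n) rounds of oracle queries, and changing one parameter lowers this to O(log n).

## 1. Introduction

Let 𝒪 be an oracle for the following question: given a graph with polynomially bounded integer edge weights and a number W, is there a perfect matching of weight at most W?

**Theorem** (Anari and Vazirani [2]). *There is a deterministic NC algorithm with access to 𝒪 that, given a general graph with polynomially bounded integer edge weights, finds a minimum-weight perfect matching or reports that there is no perfect matching.*

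### Previous results

The search problem is in randomized NC (Karp, Upfal and Wigderson [9]; Mulmuley, Vazirani and Vazirani [11]). Perfect matching is in quasi-NC for bipartite graphs (Fenner, Gurjar and Thierauf [5]) and for general graphs (Svensson and Tarnawski [13]). It is in NC for planar graphs (Anari and Vazirani [1]; Sankowski [12]).

The bipartite case of the Theorem is implicit in work of Goldwasser and Grossman [8]. In 2026, Chatterjee, Ghosh, Gurjar, Raj and Thierauf [3] put bipartite matching in NC without any oracle; see also Kopparty and Saraf [10]. These results do not cover general graphs, for which the proof in [2] is the only one I know. Its analysis gives O(log⁴ n) rounds of queries to find some perfect matching, and a further recursion handles the weights.

### What is new

The contribution is a simpler proof of the full Theorem, together with a better bound on the number of rounds.

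We recurse on a stronger problem: given a factor-critical graph H, find a perfect matching of H − v for *every* vertex v. Any weight function cuts H into edge-disjoint factor-critical pieces. Since each piece is solved for every choice of the missing vertex, no piece has to wait for another. Each piece lies in one level set of an explicit function on the edges. A dimension count then shows that some weight function from a short list makes every piece smaller than H.

| Ingredient of [2] | In this proof |
|---|---|
| Edmonds' polytope, laminar duals, and the cited theorem on balanced critical duals [4] | Two alternating-path arguments (Lemmas 1 and 2) |
| Even walks, cycle packing, pairing of odd cycles, mismatch with tight sets | Edge sets with more edges than endpoints (Lemmas 5 and 6) |
| A separate sparse case, using triads and a maximal independent set algorithm | Not needed |
| Node weights, complementation of large sets, and a balancing rule | Not needed |
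| A second recursion for minimum weight | The same gluing step as elsewhere (Lemma 4) |

The only outside facts used are Bertrand's postulate and the standard NC routines for arithmetic, sorting, distances and connected components.

### Credit for ideas

The levels and nested components used below are the canonical blossom structure of Gabow [6] and of Cygan, Gabow and Sankowski [4]. Gabow and Sankowski [7] use this structure in critical graphs and extract a matching from it top-down. The structural content of Lemmas 1–4 is therefore known. We prove it directly, in the style of the usual proof of Gallai's lemma.

Sankowski's planar algorithm [12] also works on both sides of a blossom in parallel, and then repairs the result with a separate alternating-path algorithm. Measuring progress by many edge-disjoint subgraphs comes from [1, 2, 12]. Trying a fixed list of weight functions, without finding those subgraphs, comes from [2, 5].

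### Conventions

The input is a simple graph G on n ≥ 2 vertices, and "polynomial" means polynomial in n. By adding a constant to all weights, we may assume they are nonnegative. Other graphs may have parallel edges, but have no loops unless we say so.

One parallel round of queries, one for each possible W, gives the minimum weight of a perfect matching in a graph. In a query we keep only the lightest edge of each parallel class. A small query graph can be padded with isolated edges of weight 0, so that its weights are polynomial in its own size.

## 2. Levels in a critical graph

Let H = (V, E) be a graph. A **v-matching** is a perfect matching of H − v. The graph H is **critical** (factor-critical) if it has a v-matching for every v ∈ V. A **table** for H is a list containing one v-matching for each v.

In this section and the next, fix a critical graph H and integer edge weights w. Let μ(v) be the minimum weight of a v-matching, and call a v-matching of that weight **optimal**. The **level** of an edge e = uv is

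$$\ell(e)=w(e)+\mu(u)+\mu(v).$$

When w is polynomially bounded, one round of queries gives all the levels.

**Swapping.** Let M be an optimal u-matching and N an optimal v-matching, with u ≠ v. In the symmetric difference M △ N, the vertices u and v have degree 1 and all others have degree 0 or 2. So one component is an alternating path P from u to v, and it has even length. Call it *the path of M △ N*. Then M △ P is a v-matching and N △ P is a u-matching. Their weights sum to μ(u) + μ(v), so **both are optimal**.

**Lemma 1.** *Let e = uv be an edge, and let M, N and P be as above. Then C = P + e is an odd cycle, and ℓ(f) ≤ ℓ(e) for every edge f of C.*

*Proof.* The edge e is in neither M nor N, so C is an odd cycle. Both M ∖ P and N ∖ P are perfect matchings of the vertices outside C.

Let f = xy be an edge of C. Taking alternate edges splits the even path C − f into a perfect matching A of C − x and a perfect matching B of C − y. Then A ∪ (M ∖ P) is an x-matching and B ∪ (N ∖ P) is a y-matching. Adding their weights gives

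$$\mu(x)+\mu(y)\le w(M)+w(N)+w(e)-w(f)=\ell(e)-w(f).\qquad\blacksquare$$

**Lemma 2.** *Fix a number t, and call an edge light if its level is at most t. Let S be the vertex set of a component of the graph (V, light edges). For every r ∈ V and every optimal r-matching M, exactly one vertex of S is not covered by a light edge of M.*

*Proof.* We first show:

(∗) *If u, v ∈ S, then any optimal u-matching can be turned into an optimal v-matching by changing only light edges inside S.*

If u and v are joined by a light edge, swap along the path P of Lemma 1. Its edges are light, so it stays inside S. In general, repeat this step along a path of light edges from u to v. This proves (∗).

*Case 1: r ∈ S.* Let v ∈ S − r. By (∗), changing only light edges of M can uncover v. So the edge of M at v is light. Hence r is the one exceptional vertex.

*Case 2: r ∉ S.* Take any u ∈ S and an optimal u-matching N. Follow the path of M △ N from r until it first reaches S, say at v. Call this subpath Q. Its last edge enters S from outside, so it is not light. By Case 1 that edge is not in N, so it is in M. Thus v is not covered by a light edge of M.

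By (∗), some optimal v-matching N′ differs from N only inside S. So Q is contained in M △ N′. Since Q joins r to v, it is the path of M △ N′. Hence M △ Q is an optimal v-matching, and by Case 1 it covers S − v with light edges. As Q has no vertex in S − v, these edges also belong to M. ∎

Taking t large in Lemma 2 shows that a critical graph is connected. By Lemma 1, each of its edges lies on a cycle. So a critical graph with more than one vertex has minimum degree at least 2.

## 3. Cutting into pieces and gluing

Let t₁ < … < t_k be the levels that occur, and choose t₀ < t₁. Let 𝒫_i be the partition of V into the components formed by the edges of level at most t_i. Thus 𝒫₀ consists of singletons and 𝒫_k = {V}.

For i ≥ 1 and S ∈ 𝒫_i, the **children** of (i, S) are the parts of 𝒫_{i−1} contained in S. The **piece** of (i, S) is the following graph:

- its vertices are the children;
- its edges are the edges of H of level t_i that join two different children.

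A piece may be a single vertex. Each edge of H belongs to at most one piece. Given the levels, the pieces can be computed in NC.

**Lemma 3.** *Every piece is critical.*

*Proof.* Let T be a child of (i, S). Pick r ∈ T and an optimal r-matching M. By Lemma 2 with t = t_{i−1}, each child has exactly one vertex that is not covered by an edge of M of level at most t_{i−1}. Call this vertex free. The free vertex of T is r.

By Lemma 2 with t = t_i, the matching M covers S − r with edges of level at most t_i, and these edges lie inside S. So the edges of M of level t_i inside S pair up the free vertices other than r. They form a T-matching of the piece. ∎

**Lemma 4 (gluing).** *Given the partitions 𝒫_i and an arbitrary table for each piece, one can compute in NC a table for H in which every matching is optimal.*

*Proof.* Treat all r ∈ V in parallel. Working downward from i = k, we give each part of each 𝒫_i a *base* vertex, and we select edges. The base of V ∈ 𝒫_k is r.

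Suppose i ≥ 1 and S ∈ 𝒫_i has base b. Let T be the child containing b. Select the edges of the T-matching listed in the table of the piece of (i, S). The base of T is b. Every other child contains exactly one endpoint of these edges, and that endpoint is its base.

By induction on i, the selected edges of level at most t_i match all vertices of each part of 𝒫_i except its base. Indeed, the selected edges of lower level leave exactly the children's bases uncovered, and those of level t_i pair up all of these except b. So the selected edges form an r-matching M which, for each i, has exactly (|V| − |𝒫_i|)/2 edges of level at most t_i.

By Lemma 2, an optimal r-matching M* has the same counts. Hence ℓ(M) = ℓ(M*). Every r-matching N satisfies

$$\ell(N)=w(N)+\sum_{v\ne r}\mu(v),$$

so w(M) = w(M*), and M is optimal.

It remains to find the bases in parallel. For z ∈ V, let S_i be the part of 𝒫_i containing z. The base of S_{i−1} is obtained from the base of S_i by a map g_i : S_i → S_{i−1}, all of whose values can be read from one piece's table. So the base of S_{i−1} is (g_i ∘ … ∘ g_k)(r). A balanced binary tree of compositions evaluates this in O(log k) stages. We do so for all z and i at once, and the bases then determine the selected edges. ∎

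## 4. Weights that make every piece smaller

Let m ≥ 3 be an upper bound on the number of edges of the graphs considered. Put

$$R=\lfloor\log_{5/4}m\rfloor+1,\qquad \lambda=4R+2=O(\log m).$$

Call a set of edges **dense** if it has more edges than it has distinct endpoints. The next lemma is a standard ball-growing argument.

**Lemma 5.** *A graph, possibly with loops, that has N vertices (1 ≤ N ≤ m) and at least 5N/4 edges contains a connected dense set of at most λ edges.*

*Proof.* Write e(X) for the number of edges with both ends in X. Pass to the subgraph induced by a minimal nonempty vertex set U with e(U) ≥ 5|U|/4. For every nonempty X ⊆ U we have e(U ∖ X) ≤ 5|U ∖ X|/4, so at least 5|X|/4 edges have an end in X.

Fix a root in U, and let B_i be the ball of radius i around it. Every edge with an end in B_{i−1} lies inside B_i, so e(B_i) ≥ 5|B_{i−1}|/4. If e(B_i) ≤ |B_i| held for all 1 ≤ i ≤ R, we would get |B_R| ≥ (5/4)^R > m, which is impossible.

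So e(B_i) > |B_i| for some i ≤ R, and a breadth-first search tree of B_i omits at least two edges inside B_i. Take two such edges, together with the tree paths from their ends to the root. The result is a tree plus two edges, so it is connected and dense. It has at most 4R + 2 edges. ∎

We measure the size of a critical graph by its number of threads. A **thread** is a class of the equivalence relation on edges generated by "these two edges meet at a vertex of degree 2".

Call a critical graph **trivial** if it is a single vertex or an odd cycle. A nontrivial critical graph is connected, has minimum degree at least 2, and is not a cycle. So each of its threads is a path, possibly closed, whose inner vertices have degree 2 and whose ends have degree at least 3.

Let p be the least prime greater than m². By Bertrand's postulate p ≤ 2m², so p can be found by parallel trial division. For a graph with edges e₁, e₂, …, define p weight functions

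$$w_a(e_i)=a^i \bmod p,\qquad a=0,1,\dots,p-1.$$

**Lemma 6 (splitting).** *Let H be a nontrivial critical graph with s threads and at most m edges. For some a, every piece of (H, w_a) has at most (1 − 1/(6λ))s threads.*

*Proof.*

*Step 1: it suffices to bound the number of threads of each level.* Fix any weights. Suppose two edges e and f meet at a vertex of degree 2. Every cycle through one contains the other, so Lemma 1 gives ℓ(e) = ℓ(f). Thus the level is constant on each thread.

An inner vertex of a thread of level t meets no edge of lower level. It is therefore a child by itself, and it keeps both its edges in its piece at level t. So two edges of a piece that lie in one thread of H also lie in one thread of the piece. Hence a piece at level t has no more threads than H has threads of level t.

*Step 2: there are many disjoint dense sets.* Replace each thread of H by a single edge. The resulting graph K may have loops. It has s edges and minimum degree at least 3, so it has N ≤ 2s/3 vertices.

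Take a maximal family D₁, …, D_q of pairwise edge-disjoint dense sets in K, each of at most λ edges. By Lemma 5, fewer than 5N/4 ≤ 5s/6 edges lie outside these sets. Hence q > s/(6λ), and clearly q ≤ m.

Subdividing an edge adds one edge and one vertex. So each D_j, regarded from now on as a union of threads of H, is dense in H.

*Step 3: for some a, no D_j lies within one level.* For each j, consider the following linear system over 𝔽_p, with one unknown x_e for each e ∈ D_j:

$$\sum_{e\in D_j,\ e\ni v}x_e=0\qquad\text{for every endpoint } v \text{ of } D_j .$$

There are more unknowns than equations, so we can fix a nonzero solution x. The polynomial

$$F_j(z)=\sum_{e_i\in D_j}x_{e_i}z^i$$

is nonzero and has degree at most m. The q polynomials together have at most m² < p roots. Choose a such that F_j(a) ≠ 0 for all j, and use the weights w_a.

Suppose all edges of some D_j had the same level t. Since p is odd, we can put y_v = t/2 − μ(v) in 𝔽_p. Then w_a(e) = y_u + y_v in 𝔽_p for every edge e = uv of D_j. This gives

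$$F_j(a)=\sum_{e\in D_j}x_e\,w_a(e)=\sum_v y_v\sum_{e\in D_j,\ e\ni v}x_e=0,$$

a contradiction.

So for every t, each D_j contains a thread whose level is not t. The D_j are disjoint, so at most s − q threads have level t. Step 1 finishes the proof. ∎

The graph K, the dense sets and the polynomials appear only in the analysis. The algorithm never computes them.

## 5. The algorithm and the proof of the Theorem

The recursive procedure takes an unweighted critical graph.

> **Table(H)**
>
> 1. If H is trivial, return its unique table. (For a cycle, take alternate edges of each path H − v.)
> 2. For all a ∈ {0, …, p − 1} in parallel, use 𝒪 to compute the levels of (H, w_a), and form the pieces.
> 3. Choose the least a that minimizes the largest number of threads in a piece.
> 4. Call Table on all pieces of (H, w_a) in parallel.
> 5. Glue the results by Lemma 4, and return the resulting table.

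The main procedure makes one more cut, using the input weights.

> **Match(G, w)**
>
> 1. Use 𝒪 to test whether G has a perfect matching. If it has none, say so and stop.
> 2. Form H₀ by adding a new vertex r, joined to every vertex of G by an edge of weight 0. Set m = |E(H₀)|.
> 3. Compute the pieces of (H₀, w), and call Table on all of them in parallel.
> 4. Glue the results by Lemma 4, and output the r-matching.

**Correctness.** Let M be a perfect matching of G. It is an r-matching of H₀. If uv ∈ M, then M − uv + ur is a v-matching. So H₀ is critical.

By Lemma 3, every argument of Table is critical. The recursion terminates by Lemma 6, and by Lemma 4 every call returns a table. Finally, Lemma 4 applied to (H₀, w) shows that the output is an optimal r-matching of H₀. This is exactly a minimum-weight perfect matching of G.

**Time.** By Lemma 6, a graph at recursion depth d has at most m(1 − 1/(6λ))^d threads. A nontrivial graph has at least one thread, so the depth is O(λ log m) = O(log² n). Apart from its recursive calls, each call makes one round of queries and performs an NC computation. In particular, counting threads is a connected-components computation.

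**Processors.** Single-vertex pieces need no work. The other graphs at any one depth have disjoint edge sets, all drawn from E(H₀), so there are at most m of them. Each tries p ≤ 2m² weight functions and recurses on only one. So polynomially many processors suffice.

**Queries.** Every edge weight given to 𝒪 is either an input weight or an integer in {0, …, p − 1}. So all queries have polynomially bounded weights.

This proves the Theorem, with O(log² n) rounds of queries. ∎

## 6. Complements

Nothing in this section is needed for the Theorem.

**Proposition.** *With a larger, still polynomial, prime p, the same algorithm makes only O(log n) rounds of queries.*

*Proof.* Let p be the least prime greater than m²·5^{2λ+1}. This is m^{O(1)}, because λ = O(log m). We modify the proof of Lemma 6.

Split each vertex of K into vertices of degree 3, 4 or 5 by partitioning its edge-ends. The new graph K′ has the same s edges and at most 2s/3 vertices. A set that is dense in K′ is dense in K, and hence in H.

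A connected set of at most λ edges is the edge set of a walk of length at most 2λ. So K′ has at most m·5^{2λ+1} connected dense sets of at most λ edges. Apply Step 3 to all of them. By the choice of p, for some a none of them lies within one level.

By Lemma 5, any set of at least 5s/6 edges of K′ contains one of these sets. So every level has fewer than 5s/6 threads, and by Step 1 so does every piece. The recursion depth is therefore O(log n). ∎

The further conclusions of [2] also follow.

**Maximum matching.** Add an isolated vertex if n is odd. Give weight 0 to the edges of G and weight 1 to all other pairs of vertices. In a minimum-weight perfect matching of this complete graph, the edges of weight 0 form a maximum matching of G.

**Pseudo-deterministic RNC.** The question answered by 𝒪 is in randomized NC [11]. Answer each query with that algorithm, repeated in parallel so that with high probability all answers are correct. Our reduction is deterministic, so in that event it always outputs the same minimum-weight perfect matching.

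**Queries on minors only.** Children are connected sets, so every graph H in the algorithm is a minor of H₀. If no vertex of H contains the added vertex r, then H is a minor of G. Otherwise let ρ be the vertex that contains r. Then H − ρ is a minor of G, and querying it gives μ(ρ). For v ≠ ρ,

$$\mu(v)=\min_{e=\rho u,\ u\ne v}\bigl(w(e)+\operatorname{opt}(H-\{\rho,u,v\})\bigr),$$

where opt is the minimum weight of a perfect matching, or ∞ if there is none. So it suffices to query minors of G, with weights polynomial in n. This is the property from which [2] derives its theorem on minor-closed families.

## References

1. N. Anari and V. V. Vazirani. Planar graph perfect matching is in NC. FOCS 2018. arXiv:1709.07822.
2. N. Anari and V. V. Vazirani. Matching is as easy as the decision problem, in the NC model. ITCS 2020, LIPIcs 151, 54:1–54:25. arXiv:1901.10387.
3. A. Chatterjee, S. Ghosh, R. Gurjar, R. Raj and T. Thierauf. Bipartite matching is in NC. ECCC TR26-100, 2026.
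4. M. Cygan, H. N. Gabow and P. Sankowski. Algorithmic applications of Baur–Strassen's theorem: shortest cycles, diameter and matchings. J. ACM 62, 2015. arXiv:1204.1616.
5. S. Fenner, R. Gurjar and T. Thierauf. Bipartite perfect matching is in quasi-NC. STOC 2016. arXiv:1601.06319.
6. H. N. Gabow. A combinatoric interpretation of dual variables for weighted matching and f-factors. Theoretical Computer Science 454, 2012.
7. H. N. Gabow and P. Sankowski. Algebraic algorithms for b-matching, shortest undirected paths, and f-factors. FOCS 2013. arXiv:1304.6740.
8. S. Goldwasser and O. Grossman. Perfect bipartite matching in pseudo-deterministic RNC. ECCC TR15-208, 2015.
9. R. M. Karp, E. Upfal and A. Wigderson. Constructing a perfect matching is in random NC. Combinatorica 6, 1986.
10. S. Kopparty and S. Saraf. On the CGGRT criterion for detecting bipartite perfect matchings in NC. arXiv:2607.15554, 2026.
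11. K. Mulmuley, U. V. Vazirani and V. V. Vazirani. Matching is as easy as matrix inversion. Combinatorica 7, 1987.
12. P. Sankowski. NC algorithms for weighted planar perfect matching and related problems. ICALP 2018. arXiv:1709.07869.
13. O. Svensson and J. Tarnawski. The matching problem in general graphs is in quasi-NC. FOCS 2017. arXiv:1704.01929.
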